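# Warped radion inflation at strong back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trudeau and Cline proposed that the radion of a linear dilaton braneworld can drive inflation. Their treatment is linear in the back-reaction and needs two tuned exponents in the brane potential. We remove both restrictions. We write the de Sitter solutions in closed form for arbitrary brane potentials, and derive the radion potential, kinetic term and primordial spectra to all orders in the back-reaction, at leading order in slow roll. The hilltop of their fiducial model turns out to be absent. However, when a horizon takes the place of the second brane, an ordinary brane tension produces an infinite plateau, protected by a shift symmetry. The simplest such model needs no tuning beyond that of the cosmological constant, has no other light or tachyonic scalar mode, and gives $n_s=1-2/N$ and $r=6/N^2$ at large $N$. A brane kinetic term moves the end of inflation into the low-energy regime and gives $n_s=0.966$–$0.970$ with $r=0.007$–$0.021$, consistent with current CMB data.

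## 1 Introduction

The size of an extra dimension is an economical candidate for the inflaton, since its existence and couplings follow from general covariance. In the Randall–Sundrum model [1] with Goldberger–Wise stabilization [2], its potential is too steep. Trudeau and Cline (TC) [3] obtained inflation by replacing AdS$_5$ with the linear dilaton background. With a sum of two exponentials on the Planck brane they found a flattened hilltop. This required one exponent to lie within about $10^{-7}$ of a special value, and the other within a few percent of a second one. Their approximation also keeps the Hubble rate well below the bulk curvature scale $k$. Their variant with $r=0.07$ is now excluded by the bound $r<0.034$ [4].

Other studies of radion inflation have relied on a low-energy 4D action [5,6]. Inflation driven by a bulk scalar has been treated at higher energy by perturbing around a constant-curvature bulk [7]. Exact solutions are known for pure exponential potentials [8], but they describe power-law inflation with no exit. Work on linear dilaton cosmology has otherwise used a separate inflaton on a brane [9,10]. We know of no treatment of radion inflation with a Minkowski vacuum in which the back-reaction is kept in full.

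Here we give one, and find that strong back-reaction is itself a source of flatness. At low energy the radion potential is linear in the brane potential. At high energy it is proportional to the cube of the brane potential, with no other dependence on the field. A constant tension therefore gives a plateau, where the linearized theory predicts a steep barrier followed by a runaway.

We use two existing tools. The first is the explicit integration of the rotationally symmetric steady Ricci soliton equations in five dimensions by Betancourt de la Parra, Dancer and Wang [11]. Our bulk equations are their Lorentzian counterpart. The second is the set of perturbation equations of Frolov and Kofman [12].

Section 2 constructs the de Sitter solutions and the exact potential. Section 3 derives the slow-roll dynamics from the 5D equations. Section 4 presents the model and its predictions, and section 5 treats its couplings to matter. We conclude in section 6. The appendices contain the reduced action and the proofs of several inequalities.

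## 2 Exact de Sitter solutions

In signature $(-++++)$ the action is

$$
S=2\int d^5x\sqrt{-g}\Big[\frac{R}{2\kappa_5^2}-\frac12(\partial\Phi)^2+\frac32\mu_5^2k^2e^{2\Phi/\mu_5}\Big]-\sum_i\int_i d^4x\sqrt{-\gamma}\,V_i-\frac\ell2\int_0d^4x\sqrt{-\gamma}\,(\partial\Phi)^2 , \tag{2.1}
$$

plus Gibbons–Hawking terms. Here $\mu_5=\sqrt3/\kappa_5$, $\gamma$ is the induced metric, and $i=0,1$ label the Planck and TeV branes. We allow a brane kinetic term with $\ell\ge0$; the theory of TC has $\ell=0$. Define

$$
\chi=\frac{3\Phi}{\mu_5},\qquad V_{0,1}=\pm2\mu_5^2k\,e^{\chi/3}\lambda_{0,1}(\chi),\qquad m_p^2=\frac{2}{3k\kappa_5^2}. \tag{2.2}
$$

The static linear dilaton solution requires $\lambda_i=1$ and $\partial_\chi\lambda_i=0$ on the branes. To leading order, the radion of TC is $\varphi=-\chi_0/3$, where $\chi_0$ is the value on the Planck brane.

### 2.1 Bulk solutions

Let $d\Sigma^2=-dt^2+e^{2t}d\mathbf x^2$ be de Sitter space of unit radius, and take

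$$
ds^2=\frac{e^{-2\chi(y)/3}}{9k^2}\big(dy^2+6s(y)\,d\Sigma^2\big),\qquad 0\le y\le L. \tag{2.3}
$$

The convenient variables are

$$
U=se^{-\chi},\qquad w=-\frac{U'}U,\qquad h=-\frac{s'}{2s},\qquad p=\chi'=w-2h .
$$

The action per unit volume of $d\Sigma^2$ is $4\mathcal L/(3\kappa_5^2k^3)$, where (appendix A)

$$
\mathcal L=\int_0^Ldy\Big[s\Big(\frac{U'^2}{U}+U\Big)+2s'U'+2U\Big]-2s_0U_0\lambda_0+2s_1U_1\lambda_1 . \tag{2.4}
$$

The bulk term is linear in $s$, which is why the problem is solvable. Varying $s$ and the lapse gives

$$
w'=\tfrac12(w^2-1),\qquad w^2+4wh-1=\frac2s . \tag{2.5}
$$

The second equation forbids $w=0$, so the $U$ equation follows from these two by the Bianchi identity. They imply

$$
U(w^2-1)=\text{const},\qquad (s/w)'=-1/w^2 . \tag{2.6}
$$

With $u=u_0-y$, the solutions are, up to reflection of $y$,

$$
\begin{aligned}
\text{(i)}\quad&w=\coth\tfrac u2,&&U\propto\sinh^2\tfrac u2,&&s=(u+C)\,w-2,\\
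\text{(ii)}\quad&w=\tanh\tfrac u2,&&U\propto\cosh^2\tfrac u2,&&s=(u+C)\,w-2,\\
\text{(iii)}\quad&w=1,&&U\propto e^u,&&s=u+C .
\end{aligned} \tag{2.7}
$$

### 2.2 Junction conditions and the radion potential

Varying $s$ and $U$ at the branes, with $\chi=\ln(s/U)$, gives

$$
w+h=\lambda_i,\qquad h=-\partial_\chi\lambda_i . \tag{2.8}
$$

The first is the Israel condition. Given the first, the second is the scalar junction condition.

To describe a displaced radion, we prescribe $\chi_0$ and impose every equation except the scalar condition on the Planck brane. We call the result a *frozen* solution. It is a stationary point of $\mathcal L$ at fixed $\chi_0$. Integrating by parts and using the $s$ equation, we find $\mathcal L=2\tau-2B$, where

$$
\tau=\int_0^LU\,dy,\qquad B=U_0^2e^{\chi_0}(\lambda_0-w_0)-U_1^2e^{\chi_1}(\lambda_1-w_1).
$$

Stationarity under a common rescaling of $U$ and $s$ requires $\tau=2B$, so $\mathcal L=\tau$.

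In 4D gravity with vacuum energy $V_r$, the corresponding action is $6m_p^2/H^2-V_r/H^4$, with extremum $9m_p^4/V_r$. Equating the two defines the radion potential (on-shell actions are used similarly in [13]):

$$
V_r=9k^2m_p^2\,\mathcal V,\qquad \mathcal V=\frac1{2\tau}=\frac{B}{\tau^2}. \tag{2.9}
$$

Because $\mathcal L$ is stationary in all other variables,

$$
\frac{d\ln\mathcal V}{d\chi_0}=\frac{2s_0U_0}{\tau}\,(h_0+\partial_\chi\lambda_0). \tag{2.10}
$$

The critical points of $\mathcal V$ are therefore exactly the 5D de Sitter solutions. Section 3 shows that $\mathcal V$ also governs the slow roll.

### 2.3 Two branes with strong warping

Let $U_1/U_0\to0$ with $w_1$ and $\lambda_1$ bounded. Then (2.6) gives $w_0\to1$ and $\tau/U_0\to1$, so

$$
\mathcal V\to e^{\chi_0}\,[\lambda_0(\chi_0)-1]. \tag{2.11}
$$

This agrees with TC at first order in $\lambda_0-1$, but it has no higher-order terms.

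The difference matters. The fiducial model of TC (their $\beta=-3$) is

$$
\lambda_0=\frac{3e^{\alpha\chi/3}+\alpha e^{-\chi}}{3+\alpha},\qquad\alpha=10^{-7}.
$$

At large $\varphi$ their potential contains an extra factor $[1+4(\lambda_0-1)]^{-1}$, which produces a maximum at $\varphi\simeq3$.

No de Sitter solution lies there, whatever the TeV brane potential. Adding the conditions (2.8) gives $w_0=\lambda_0+\partial_\chi\lambda_0=e^{-\alpha\varphi}<1$, which selects branch (ii). On this branch (2.5) gives $h>0$, so $s_1<s_0$. Then (2.6) implies

$$
e^{-(\chi_1-\chi_0)}>\frac{U_1}{U_0}=\frac{1-w_0^2}{1-w_1^2}\ge1-e^{-2\alpha\varphi}. \tag{2.12}
$$

At $\varphi=3$ this requires $\chi_1-\chi_0<15$, whereas TC have $\chi_1-\chi_0\simeq111$. Their model still has a flat region, but it has no hilltop there to support topological inflation.

### 2.4 Solutions with a horizon

A second brane is hard to stabilize when the Hubble rate is large compared with the bulk scalar gradient [12], and we now dispense with it. In the vacuum the extra dimension then has proper length $e^{-\chi_0/3}/k$ and ends at a singularity [10]. Thus $\chi_0$ is still the radion.

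During inflation the bulk instead ends at a regular horizon. This is branch (i) with $C=0$, for which $6s\simeq u^2$ near $u=0$. It is the continuation of the Bryant soliton in the form found in [11]:

$$
w=\coth\frac u2,\qquad s=uw-2,\qquad\theta\equiv s_u=\frac{\sinh u-u}{2\sinh^2(u/2)},\qquad h=\frac\theta{2s}. \tag{2.13}
$$

The horizon contributes no boundary term, and $\tau=U_0\theta_0$. With $q=(w^2-1)/4$ and $\Lambda=w+h$, we have

$$
w_u=-2q,\qquad h_u=q-2h^2,\qquad\theta_u=1-w\theta,\qquad\frac1{2s}=q+wh. \tag{2.14}
$$

Hence $\Lambda_u=-(q+2h^2)<0$, and $\Lambda$ falls from $\infty$ to $1$ as $u$ grows. For every $\lambda_0>1$ the Israel condition therefore fixes a unique brane position, and

$$
\boxed{\ \Lambda(u_0)=\lambda_0(\chi_0),\qquad\mathcal V=\frac{e^{\chi_0}}{2s_0\theta_0},\qquad\frac{d\ln\mathcal V}{d\chi_0}=1+\frac{\partial_\chi\lambda_0}{h_0}\ } \tag{2.15}
$$

For $\lambda_0\to1$ this reduces to (2.11), up to terms exponentially small in $1/(\lambda_0-1)$. In the opposite limit we need the small-$u$ expansions

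$$
s=\frac{u^2}6-\frac{u^4}{360}+\dots,\qquad h=\frac1u-\frac u{60}+\dots,\qquad\Lambda=\frac3u+\frac{3u}{20}+\dots,\qquad p=\frac u5-\frac{2u^3}{525}+\dots \tag{2.16}
$$

They give

$$
\mathcal V\to\tfrac13e^{\chi_0}\lambda_0^3\ \propto\ V_0^3\qquad(\lambda_0\gg1). \tag{2.17}
$$

## 3 Time-dependent solutions

We now let the radion move, expanding in its velocity but not in the back-reaction. In this section $\kappa_5=1$, and primes on bulk fields denote $d/dz$. A frozen solution reads $ds^2=A^2(dz^2+d\Sigma^2)$, with the Planck brane at $z=0$ and

$$
A=\frac{\sqrt{6s}\,e^{-\chi/3}}{3k},\qquad dz=\frac{dy}{\sqrt{6s}},\qquad\Phi=\frac\chi{\sqrt3}.
$$

The squared Planck mass in Hubble units is $M^2=2\int A^3dz=4\tau/9k^3=3m_p^4/V_r$.

### 3.1 Slow roll about a frozen solution

Write the perturbed metric as $A^2[(1-4\Psi)dz^2+(1+2\Psi)d\Sigma^2]$. For a 4D harmonic with $\Box=m^2$, the linearized bulk equations are (eqs. (8a,b) of [12])

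$$
(A^2\Psi)'=-\tfrac13A^2\Phi'\,\delta\Phi,\qquad\Big(\frac{A\,\delta\Phi}{\Phi'}\Big)'=\Big(\frac{3(m^2+4)}{\Phi'^2}-2\Big)A\Psi . \tag{3.1}
$$

The perturbation of the normal derivative of $\Phi$ is $P/A$, where

$$
P=\delta\Phi'+2\Phi'\Psi=\Big(\frac{\Phi''}{\Phi'}-\frac{A'}A\Big)\delta\Phi+\frac{3(m^2+4)}{\Phi'}\Psi . \tag{3.2}
$$

For two solutions $a$ and $b$, direct differentiation using (3.1) gives

$$
\big[A^3(\delta\Phi_aP_b-\delta\Phi_bP_a)\big]'=(m_a^2-m_b^2)\,A^3(\delta\Phi_a\delta\Phi_b+6\Psi_a\Psi_b). \tag{3.3}
$$

Take the solution with $\delta\Phi(0)=1$ that is normalizable at the horizon, or that obeys the TeV brane condition, and define $D(m^2)=P(0)$. The bracket in (3.3) vanishes at the far end in either case, so

$$
A_0^3\,\frac{dD}{dm^2}=\int dz\,A^3(\delta\Phi^2+6\Psi^2)>0. \tag{3.4}
$$

The frozen solution misses the scalar junction condition by

$$
J=\tfrac12A_0\,\partial_\Phi V_0-\Phi'(0)=\sqrt{18s_0}\,(h_0+\partial_\chi\lambda_0).
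$$

By (2.10), $2A_0^3J=3M^2\,d\ln\mathcal V/d\Phi_0$. The perturbation must make up this mismatch:

$$
\Big[D(\Box)+\frac{\ell}{2A_0}\Box-\frac12A_0\,\partial_\Phi^2V_0\Big]\delta\Phi_0=J . \tag{3.5}
$$

The Israel condition follows from the first of (3.1), up to terms of order $J\,\delta\Phi_0$ and quadratic terms.

The $m=0$ mode is the variation along the frozen family, up to $O(J)$. The nonderivative part of the bracket in (3.5) is therefore $-dJ/d\Phi_0+O(J)$. Expanding $D$ in $\Box$ and using (3.4), we obtain at leading order

$$
K\,\Box\,\delta\Phi_0=3M^2\frac{d\ln\mathcal V}{d\Phi_0},\qquad K=2\int dz\,A^3(\delta\Phi^2+6\Psi^2)_{m=0}+\ell A_0^2 . \tag{3.6}
$$

This is solved by $\delta\Phi_0$ linear in $t$, for which $\Box\,\delta\Phi_0=-3\dot\Phi_0$ and all higher powers of $\Box$ vanish. The bulk perturbation is the $m=0$ profile times $\delta\Phi_0$, plus the $m^2$ derivative of the profile times $\Box\,\delta\Phi_0$. Thus

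$$
\dot\chi_0=\frac{2\xi}Z,\qquad\xi\equiv-\frac{d\ln\mathcal V}{d\chi_0},\qquad Z\equiv\frac{2K}{3M^2}. \tag{3.7}
$$

Over a Hubble time $\delta\Phi_0$ is of order $\dot\chi_0$. The neglected terms are therefore suppressed by slow-roll parameters such as $\dot\chi_0$ and $\dot\chi_0\,d\ln\xi/d\chi_0$. Nothing has been assumed about $H/k$.

For the horizon solutions, the $m=0$ mode is (appendix B)

$$
\delta\chi=1-p\theta,\qquad\Psi=\tfrac13(\Lambda\theta-1). \tag{3.8}
$$

Consequently $Z=Z_a+k\ell Z_b$, with

$$
Z_a=\frac{\int_0^{u_0}du\,\sinh^2\frac u2\,\big(\frac23\delta\chi^2+12\Psi^2\big)}{\theta_0\sinh^2\frac{u_0}2\;\delta\chi_0^2},\qquad Z_b=\frac{e^{\chi_0/3}}{\theta_0}. \tag{3.9}
$$

At high energy $Z_a\to2/3$. At low energy $\delta\chi\to1/s$ and $\Psi\to1/6s$, so $Z_a\to1$, which is the normalization found by TC.

### 3.2 Kaluza-Klein excitations

The scalar modes are the zeros of the bracket in (3.5). Applying (3.3) to a mode and its complex conjugate shows that $m^2$ is real.

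For the horizon solutions, appendix B proves that the continuum starts at $m^2=9/4$ and that $D$ has no pole below $m^2=87/128$, for every $u_0$. By (3.4) the bracket is strictly increasing below this value, so it has at most one zero there. That zero is the radion. All other scalar modes satisfy

$$
m^2\ge\tfrac{87}{128}H^2>\tfrac23H^2 , \tag{3.10}
$$

for any brane potential and any $\ell\ge0$. Massive gravitons obey $m^2\ge\frac32H^2$ [14]. All these modes decay outside the Hubble radius, so the inflation is effectively single-field.

## 4 Inflation in the effective 4D theory

By (3.5), the radion pole of the brane-to-brane propagator has residue $1/K$. In the Bunch–Davies state $\delta\Phi_0$ therefore has power $1/(4\pi^2K)$. The curvature perturbation on slices of uniform $\Phi_0$ is $\zeta=-\delta\Phi_0/\dot\Phi_0$. The graviton zero mode is constant in $z$ and has power $2/(\pi^2M^2)$, as in [15].

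From here on we drop the subscript on brane values. Using (3.7),

$$
\mathcal P_\zeta=\frac{V_r}{24\pi^2m_p^4\,\epsilon},\qquad\epsilon=\frac{\xi^2}Z,\qquad r=16\epsilon=-8n_T,\qquad 1-n_s=\frac{2\xi}Z\frac d{d\chi}\ln\frac{\xi^2}{Z\mathcal V}. \tag{4.1}
$$

These are the slow-roll predictions of the action

$$
S_4=\int d^4x\sqrt{-g_E}\,\Big[\frac{m_p^2}2R-\frac{m_p^2}4Z(\partial\chi)^2-V_r\Big], \tag{4.2}
$$

now established at arbitrary $H/k$.

### 4.1 An explicit model

In the bulk, the shift symmetry of $\Phi$ is broken only by $k^2$. Suppose the brane introduces no further breaking. Its potential is then a series in $k^2e^{2\Phi/\mu_5}$, beginning with a constant tension.

We keep the first two terms, with positive coefficients. A shift of $\Phi$, which redefines $k$, makes the coefficients equal, so that $\lambda_0\propto\cosh(\chi/3)$. Setting the cosmological constant to zero fixes the normalization:

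$$
V_0=\mu_5^2k\,\big(1+e^{2\Phi/\mu_5}\big),\qquad\lambda_0=\cosh\frac\chi3 . \tag{4.3}
$$

No dimensionless parameter remains. This is the member $\alpha_0=2$, $\beta_0=0$ of TC's two-exponential family, far outside the range of their approximation. The low-energy formula (2.11) would give a barrier of height $1/32$ at $e^{\chi/3}=1/2$, with a runaway beyond it.

The exact result (2.15), for $\chi<0$, is

$$
e^{\chi/3}=\Lambda-\sqrt{\Lambda^2-1},\qquad\xi=\frac{\sqrt{\Lambda^2-1}}{3h}-1 . \tag{4.4}
$$

Appendix B proves that $\xi>0$ for all $u$. For $\chi>0$ the slope (2.15) is manifestly positive. So there is neither a barrier nor a false vacuum. As $\chi$ decreases from the Minkowski minimum at $\chi=0$, the potential rises monotonically to $\mathcal V=1/24$.

### 4.2 Analytic treatment

On the plateau, (2.16) gives $e^{\chi/3}\simeq u/6$ and $\xi\simeq u^2/90$, so

$$
\mathcal V\simeq\frac1{24}\Big(1-\frac35e^{2\chi/3}\Big),\qquad Z\simeq\frac23+\frac{k\ell}2 . \tag{4.5}
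$$

There is an independent check. As $\chi\to-\infty$ the bulk becomes flat, with metric $d\rho^2+\rho^2d\Sigma^2$ and $\rho\le\rho_0=2/k$, and $\Phi$ is a test field with a constant profile. For $\ell=0$ its kinetic coefficient is $2\rho_0^3/3$. Its brane and bulk potentials add up to $\mu_5^2k\rho_0^4e^{2\chi/3}(1-\frac65)$. Hence $\dot\chi=\frac65e^{2\chi/3}$, in agreement with (3.7) and (4.5).

Integrating (3.7) gives $\xi\simeq3Z/4N$ at $N$ $e$-foldings before the end. For large $N$ at fixed $k\ell$,

$$
n_s=1-\frac2N,\qquad r=\frac{6+\frac92k\ell}{N^2}. \tag{4.6}
$$

These have the form of the $\alpha$-attractor predictions [16], with $\alpha=1/2$ at $\ell=0$. Here that value is fixed by five-dimensional gravity.

### 4.3 Predictions at finite $N$

For $k\ell\gg1$, observable modes leave the Hubble radius at $u$ of order unity, where the full functions are needed. The number of $e$-foldings is $N=N_a+k\ell N_b$, with

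$$
N_{a,b}=\int_u^\infty du\,\frac{Z_{a,b}}{2\xi}\,\frac{d\chi}{du},\qquad\frac{d\chi}{du}=\frac{3(q+2h^2)}{\sqrt{\Lambda^2-1}} . \tag{4.7}
$$

Extending the integral to the minimum, rather than stopping at $\epsilon=1$, adds less than about half an $e$-folding.

Table 1 gives the values. The integrals were evaluated by hand with Simpson's rule, to about one percent. Each row fixes $u$ at Hubble crossing and solves for $k\ell$.

| $u$ | $\xi$ | $Z_a$ | $Z_b$ | $N_a$ | $N_b$ | $k\ell,\ n_s,\ r$ for $N=51$ | $k\ell,\ n_s,\ r$ for $N=56$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.0113 | 0.70 | 0.505 | 43.7 | 29.1 | 0.25, 0.962, 0.0024 | 0.42, 0.966, 0.0022 |
| 1.5 | 0.0257 | 0.75 | 0.512 | 18.9 | 11.5 | 2.8, 0.965, 0.0049 | 3.2, 0.968, 0.0044 |
| 2 | 0.0465 | 0.81 | 0.521 | 10.2 | 5.76 | 7.1, 0.966, 0.0077 | 7.9, 0.969, 0.0070 |
| 3 | 0.108 | 0.98 | 0.543 | 4.2 | 2.07 | 23, 0.967, 0.014 | 25, 0.970, 0.013 |
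| 4 | 0.196 | 1.18 | 0.570 | 2.1 | 1.01 | 48, 0.966, 0.021 | 53, 0.969, 0.019 |

*Table 1. Predictions of the model (4.3). Higher orders in slow roll are expected to shift $n_s$ by about $10^{-3}$.*

Across the range $7\lesssim k\ell\lesssim50$ the tilt hardly changes, with $1-n_s\simeq1.7/N$. Planck, ACT, SPT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$ [4], and this whole range agrees within $1\sigma$. Adding DESI moves the tilt to $0.9728\pm0.0029$ [4]. The $u=3$ row is then low by $1.9\sigma$ for $N=51$ and by $0.9\sigma$ for $N=56$.

We take $u=3$, $k\ell=23$ as a benchmark. There $\mathcal V=0.0366$, and $\mathcal P_\zeta=2.1\times10^{-9}$ gives

$$
k\simeq3.6\times10^{-5}\,m_p,\qquad\kappa_5^2k^3\simeq9\times10^{-10}.
$$

The curvature is thus far below the 5D Planck scale. The Hubble rate on the brane is nevertheless comparable to the local curvature scale $ke^{\chi/3}$, their ratio being $3/\sqrt{6s}=1.07$.

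### 4.4 Radion mass and the end of inflation

In the vacuum, $A=e^{-kz}$ and $\Phi'=\sqrt3\,k$, and the flat-space form of (3.1) has $m^2$ in place of $m^2+4$. The normalizable solution is $A^2\Psi\propto e^{-\nu z}$, with $m^2=2k^2+k\nu-\nu^2$ and $\nu>k/2$. Equation (3.2) gives $D=k+m^2/\nu$. Since $\partial_\Phi^2V_0=4k$, (3.5) becomes

$$
m^2\Big(\frac1\nu+\frac\ell2\Big)=k . \tag{4.8}
$$

This has exactly one root below the continuum threshold $9k^2/4$, and the root is positive. It is $m_r^2=\sqrt2\,k^2$ for $\ell=0$, and $m_r^2\simeq2k^2/(1+k\ell)$ for $k\ell\gg1$.

For $k\ell\gg1$, slow roll lasts until $|\chi|\simeq2/\sqrt{k\ell}$, where $\lambda_0-1\simeq2/(9k\ell)\ll1$. By then both $H$ and $m_r$ are well below the Kaluza-Klein gap. The ordinary low-energy expansion [6] applies and yields (4.2) without assuming slow roll. The two expansions overlap, so (4.2) describes the passage from the plateau to oscillations about the vacuum. For the benchmark, the low-energy expansion parameter is $4m_r^2/9k^2\simeq0.04$.

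For $k\ell\lesssim1$, the last few $e$-foldings are not controlled by either expansion. Provided the field settles into the vacuum, they affect the predictions only through $N$.

## 5 Coupling of the radion to the standard model

### 5.1 Reheating

We place the standard model on the Planck brane, where it sees the metric $\gamma_{\mu\nu}=(e^{\chi/3}/\theta)\,g^E_{\mu\nu}$. Near the vacuum $\theta\to1$, and the canonical field is $m_p\sqrt{Z/2}\,\chi$ with $Z=1+k\ell$.

Like the scalaron of $R^2$ gravity [17], the radion decays through the kinetic term of a minimally coupled Higgs. The amplitude for each of the four real components is $\sqrt{2/Z}\,m_r^2/(6m_p)$, so

$$
\Gamma=\frac{m_r^3}{144\pi(1+k\ell)\,m_p^2}. \tag{5.1}
$$

The benchmark has $m_r\simeq2.6\times10^{13}$ GeV, $\Gamma\simeq0.3$ GeV and a reheat temperature of about $4\times10^8$ GeV. The standard matching formula [18] then gives $N\simeq51$ at the pivot scale $0.05\ {\rm Mpc}^{-1}$. Instantaneous reheating would give $N\simeq56$.

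### 5.2 Radiative corrections

The action is invariant under $\Phi\to\Phi+\mu_5c$ combined with $k^2\to k^2e^{-2c}$ in the coefficients of the exponentials. Perturbative corrections to $V_0$ can therefore depend on $\Phi$ only through $k^2e^{2\Phi/\mu_5}$, and this dependence vanishes along the plateau.

Loops of brane matter renormalize the tension and induce brane curvature terms, but they do not break the shift symmetry. Higher powers of $k^2e^{2\Phi/\mu_5}$ would change the numbers in table 1 while preserving the plateau.

## 6 Discussion

We have replaced the linearized description of warped radion inflation by one that is exact in the back-reaction. It consists of the potential (2.9) or (2.15), the kinetic function (3.9) and the spectra (4.1). For two branes it removes the hilltop of TC's fiducial model. For a brane with a horizon it reveals plateau inflation that needs neither of their tuned exponents and fits present data. The tensor ratio is at least about $0.002$ across the parameter range of table 1.

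The de Sitter solutions, the monotonicity of the potential and the spectral bound are exact statements. The time evolution is derived in the slow-roll and low-energy expansions, and we have not proved nonlinear existence for the 5D equations.

Two physical limitations remain. First, we have not computed the energy left in the bulk as the horizon recedes. A bulk black hole in this background gravitates like dust [10]. Our values of $N$ assume that this energy is negligible or is transferred to brane matter no later than the radion decays. Settling this may require a description of the strongly coupled end of the extra dimension.

Second, the model does not explain the weak scale. The two-brane model does not do so within classical gravity either: for TC's values, the curvature scale at the TeV brane is $ke^{37}\sim10^{14}m_p$.

## A The reduced action

Put $g=e^{-2\chi/3}G$. Up to a total derivative, the bulk Lagrangian in (2.1) becomes

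$$
\kappa_5^{-2}\sqrt{-G}\,e^{-\chi}\big[R_G+(\partial\chi)^2+9k^2\big],
$$

and the brane potentials become $\mp6k\kappa_5^{-2}\sqrt{-G_4}\,e^{-\chi}\lambda_i$. For (2.3), with $a^2=6s$,

$$
R_G=9k^2\Big(\frac{12}{a^2}-\frac{8a''}a-\frac{12a'^2}{a^2}\Big).
$$

We integrate the $a''$ term by parts; the boundary terms cancel against the Gibbons–Hawking terms. The integrand is then

$$
\frac{a^4e^{-\chi}}{27k^3\kappa_5^2}\Big[\frac{12}{a^2}+12h^2+8hp+p^2+1\Big].
$$

Using $12h^2+8hp+p^2=w^2+4wh$ and $a^4e^{-\chi}=36sU$ gives (2.4).

## B Properties of the horizon solution

We repeatedly use the following fact. A function that is positive at small $u$, and has a positive derivative wherever it vanishes, stays positive. From (2.14),

$$
p_u=4h^2-4q=1-p^2-4hp . \tag{B.1}
$$

Together with (2.16), this shows that $p>0$. Also $h>0$, by (2.13).

**Monotonicity of the potential.** By (4.4), $\xi>0$ is equivalent to

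$$
E\equiv\Lambda^2-1-9h^2=4q+2wh-8h^2>0 .
$$

By (2.16), $E\to1/5$ as $u\to0$. Its derivative is $E_u=-2\Lambda(q+2h^2)-18h(q-2h^2)$. At a zero of $E$ we have $q=2h^2-wh/2$, so $E_u=hp\,(w+4h)>0$. Hence $E>0$ everywhere.

**The $m=0$ mode.** In terms of $u$, equations (3.1) at $m=0$ read

$$
\Psi_u+\tfrac23\Lambda\Psi=\tfrac19p\,\delta\chi,\qquad\Big(\frac{\delta\chi}p\Big)_u+\tfrac13\delta\chi=\Big(2-\frac6{sp^2}\Big)\Psi .
$$

Substituting (3.8) and using (2.14), (B.1) and $\theta=2sh$ verifies both. The mode is normalizable, since $\delta\chi\to1$ and $\Psi=O(u^2)$ at the horizon.

**The spectral bound.** Define $x=\sqrt{6s}\,p$, $b=\sqrt{6s}\,h$ and $v=\sqrt{6s}\,p_u/p$, and let $\mathcal D=\sqrt{6s}\,\partial_u=-\partial_z$. Equations (2.14) and (B.1) give

$$
\mathcal Dx=x(b+v),\qquad\mathcal Db=-\tfrac14xv,\qquad\mathcal Dv=(b-v)(4b+v)-xv .
$$

Near the horizon, $x\simeq u^2/5$, $b\simeq1-u^2/40$ and $v\simeq1-13u^2/280$. Four inequalities follow in turn.

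1. $v>0$, because $\mathcal Dv=4b^2$ at $v=0$.
2. $b>v$, because $\mathcal D(b-v)=\frac34xv$ at $b=v$.
3. $b>1-x/8$, because $\mathcal D(b+x/8)=x(b-v)/8>0$.
4. $v>1-x/4$. At equality, step 3 gives $b-v>x/8$, so $\mathcal D(v+x/4)>(\frac58-1+\frac12)\,xv>0$.

Now put $Y=A^2\Psi$ and $W=1/(A\Phi'^2)$. Since $\Phi'^2=x^2/3$, equations (3.1) combine into

$$
-(WY')'+\tfrac29x^2\,WY=(m^2+4)\,WY . \tag{B.2}
$$

Steps 3 and 4 give

$$
c\equiv\frac{W'}W=3b+2v+\frac x3>5-\frac{13}{24}x .
$$

At the horizon $c\to5$, so $Y\sim e^{-\nu z}$ with $\nu(5-\nu)=m^2+4$. The continuum therefore begins at $m^2=9/4$. Below it, normalizable solutions have $\nu>5/2$ and $WY^2\to0$.

A pole of $D$ is a normalizable solution with $\delta\Phi(0)=0$, that is, $Y'(0)=0$. Expanding $\int W(Y'+2Y)^2dz\ge0$ and integrating the cross term by parts gives

$$
\int WY'^2dz\ \ge\ 2WY^2\big|_{z=0}+\int(2c-4)\,WY^2dz .
$$

Multiplying (B.2) by $Y$ and integrating, we conclude that

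$$
m^2+4\ \ge\ \min_x\Big(6-\frac{13}{12}x+\frac29x^2\Big)=6-\frac{169}{128}.
$$

Thus $m^2\ge87/128$, as used in section 3.2.
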